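\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{propA}[thmA]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[lem]{Notation}
\newtheorem{remark}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hp}{\hat p}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\UU}{\mathbf{U}}

\title[Two-generated subgroups in the $p$-genus]{On two-generated subgroups in the $p$-genus of free and surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finitely generated residually-$p$ group whose pro-$p$ completion is that of a free group or of a closed hyperbolic surface group. Morales showed that any two elements of $G$ generate a free group. We give a short proof that needs neither lower central series nor the cohomology of pro-$p$ groups, and that also covers non-orientable surfaces. After passing to an open subgroup, an explicit homomorphism to a free group identifies the closure of a two-generated subgroup with a free pro-$p$ group of rank one or two. In rank one, which was the difficult case, a single homomorphism to $\Z$ shows that the subgroup is cyclic.
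\end{abstract}

\maketitle

\section{Introduction}

The finite $p$-quotients of a group determine the closed subgroups of its pro-$p$ completion, but an abstract subgroup can look very different from its closure. For instance, $\Z^2$ embeds densely in $\Z_p$. It is therefore not obvious that a group with the same finite $p$-quotients as a free or surface group should have the same small subgroups. The following theorem of Morales \cite[Theorem A]{Mor} says that it does. Our purpose is to give it an elementary proof.

\begin{thmA}\label{main}
Fix a prime $p$, and let $S$ be a free group or the fundamental group of a closed hyperbolic surface, orientable or not. If $G$ is finitely generated, residually-$p$ and satisfies $G_{\hp}\cong S_{\hp}$, then any two elements of $G$ generate a free group.
\end{thmA}

The proof is completed in Section~\ref{genus}. Theorem~\ref{main} extends a result of Baumslag on parafree groups \cite[Theorem 4.2]{Bau69}, and it has been applied to questions of profinite rigidity in \cite{Mor, JM, Wang}. We deduce it from two statements. The first involves only $S$. We write $\FF_d$ for the free pro-$p$ group of rank $d$, and $d(\KK)$ for the least number of topological generators of $\KK$.

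\begin{thmA}\label{retract}
Let $S$ be a finitely generated free group or the fundamental group of a closed hyperbolic surface. Let $\KK\leq S_{\hp}$ be a closed subgroup with $d=d(\KK)\in\{1,2\}$. Then there are an open subgroup $\UU\leq S_{\hp}$ containing $\KK$ and a continuous homomorphism $\rho\colon\UU\to\FF_d$ that restricts to an isomorphism $\KK\to\FF_d$.
\end{thmA}

We prove this in Section~\ref{quotients} by writing down $\rho$ on the standard generators of a finite-index subgroup of $S$. Applied to the closure $\KK$ of a two-generated subgroup of $G$, it settles Theorem~\ref{main} when $d(\KK)=2$. The case $d(\KK)=1$ is where a copy of $\Z^2$ could hide, and it is handled by the second statement, which involves only $G$.

\begin{propA}\label{cyclic}
Let $G$ be a finitely generated residually-$p$ group and let $\KK$ be the closure in $G_{\hp}$ of a subgroup $H\leq G$. Suppose that some open subgroup $\UU\leq G_{\hp}$ containing $\KK$ has a continuous homomorphism $\rho\colon \UU\to\Z_p$ that is injective on $\KK$. Then $H$ is cyclic.
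\end{propA}

Its proof, in Section~\ref{genus}, takes one paragraph. The idea is to trade $\rho$ for a homomorphism that takes integer values on $G\cap\UU$.

\subsection{Relation to earlier work}
The argument in \cite{Mor}, which is written for free groups and orientable surfaces, has two parts. First, two-generated closed subgroups of $S_{\hp}$ are shown to be free. This uses Poincar\'e duality, Serre's lemma on subgroups of infinite index \cite{Ser97}, and the freeness of pro-$p$ groups of cohomological dimension one. Secondly, $\Z^2$ is excluded. Here Labute's theorem \cite{Lab70} shows that $G$ is residually-(torsion-free nilpotent), an induction on Hirsch length embeds each polycyclic subgroup in a nilpotent quotient, and pro-$p$ completion is proved to be exact on finitely generated nilpotent groups. We keep from \cite{Mor} the division into two cases and the use of the Hopf property in rank two. None of the other ingredients is needed. For parafree groups there is also a short Lie-theoretic way to exclude $\Z^2$ \cite[Lemma 2.1]{IIKM}, based on the theorems of Magnus--Witt and Shirshov--Witt.

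The statement of Theorem~\ref{retract} is not new. It follows from the freeness result above and the virtual retraction theorems of Lubotzky \cite{Lub82} for free pro-$p$ groups and of Shusterman--Zalesskii \cite[Theorem 1.1]{SZ} for Demushkin groups. We do not use these results, since for two generators one can argue directly. The maps in Lemma~\ref{fold}, which kill generators or fold one handle onto another, are classical (see \cite{Bau62}, and \cite[Section 3]{DW} for a recent use in the pro-$p$ topology).

The idea of detecting elements in the abelianisations of finite-index subgroups underlies Agol's RFRS condition \cite{Ago08} and its $p$-version \cite{KS}. Jaikin-Zapirain \cite{Jai} brought this condition to the study of the genus of free and surface groups, and virtual Betti numbers are used in \cite{JM} to exclude Baumslag--Solitar subgroups from certain one-relator groups. Proposition~\ref{cyclic} belongs to the same circle of ideas.

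\subsection{Organisation of the paper}
Section~\ref{prelim} collects the textbook facts that we need. Section~\ref{quotients} proves Theorem~\ref{retract}, and Section~\ref{genus} proves Proposition~\ref{cyclic} and Theorem~\ref{main}. A reader interested only in free groups and orientable surfaces may skip Section~\ref{nonor}.

\section{Pro-\texorpdfstring{$p$}{p} groups and completions}\label{prelim}

\begin{notation}
The pro-$p$ completion of an abstract group $\Gamma$ is $\Gamma_{\hp}$. Pro-$p$ groups are written in bold, and homomorphisms between them are continuous. The free group of rank $d$ is $F_d$, so that $\FF_d=(F_d)_{\hp}$ and $\FF_1=\Z_p$. For a topologically finitely generated pro-$p$ group $\KK$ we put
\[\Phi(\KK)=\overline{\KK^p[\KK,\KK]},\qquad V(\KK)=\KK/\Phi(\KK).\]
\end{notation}

We use the following standard facts, which can be found in \cite[Chapters 2 and 3]{RZ}. Here $\KK$ and $\Gamma$ are finitely generated, topologically and abstractly respectively.

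\begin{enumerate}
\item[(F1)] The subgroup $\Phi(\KK)$ is open. A subset generates $\KK$ topologically if and only if it spans the $\F_p$-vector space $V(\KK)$, so $\dim V(\KK)=d(\KK)$. Moreover, $V(\Gamma_{\hp})=H_1(\Gamma;\F_p)$, naturally in $\Gamma$.
\item[(F2)] Every surjective endomorphism of $\KK$ is injective (the Hopf property).
\item[(F3)] The canonical map $F_d\to\FF_d$ is injective.
\item[(F4)] If $\UU\leq\Gamma_{\hp}$ is open and $U$ is its preimage in $\Gamma$, then $|\Gamma:U|=|\Gamma_{\hp}:\UU|$ and $U\to\UU$ is the pro-$p$ completion of $U$. In particular, every homomorphism from $U$ to a pro-$p$ group extends to $\UU$.
\end{enumerate}

Two well-known consequences will be useful.

\begin{lem}\label{open}
Let $\KK$ be a closed subgroup of a pro-$p$ group $\GG$, with both groups topologically finitely generated. Then $\KK$ lies in an open subgroup $\UU\leq\GG$ such that $V(\KK)\to V(\UU)$ is injective.
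\end{lem}

\begin{proof}
Since $\Phi(\KK)$ is open in $\KK$, there is an open normal subgroup $\NN$ of $\GG$ with $\KK\cap\NN\leq\Phi(\KK)$. Put $\UU=\KK\NN$. The composition
\[\UU\longrightarrow\UU/\NN\cong\KK/(\KK\cap\NN)\longrightarrow V(\KK)\]
factors through $V(\UU)$ and gives a left inverse of $V(\KK)\to V(\UU)$.
\end{proof}

\begin{lem}\label{iso}
If $d(\KK)=d$ and $\rho\colon\KK\to\FF_d$ induces a bijection $V(\KK)\to V(\FF_d)$, then $\rho$ is an isomorphism.
\end{lem}

\begin{proof}
By (F1), $\rho$ is surjective. Choose a surjection $\pi\colon\FF_d\to\KK$. By (F2), $\rho\circ\pi$ is injective, and hence so is $\rho$.
\end{proof}

\section{Free quotients of open subgroups}\label{quotients}

In this section we prove Theorem~\ref{retract}. The homomorphism $\rho$ comes from the following piece of linear algebra.

\begin{lem}\label{fold}
Let $g,m\geq 0$ with $g\neq 1$, and let
\[T=\langle x_1,y_1,\dots,x_g,y_g,z_1,\dots,z_m\mid [x_1,y_1]\cdots[x_g,y_g]\rangle.\]
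Let $W\leq H_1(T;\F_p)$ be a subspace of dimension $d\in\{1,2\}$. Then there is a homomorphism $r\colon T\to F_d$ such that $r_*$ maps $W$ isomorphically onto $H_1(F_d;\F_p)$.
\end{lem}

\begin{proof}
The given generators form a basis of $H_1(T;\F_p)$. For each generator $s$, let $s^*\in W^*$ be the restriction to $W$ of the corresponding coordinate function. These functionals span $W^*$. We call $x_i$ and $y_i$ \emph{partners}.

Suppose first that $W^*$ has a basis $s_1^*,\dots,s_d^*$ in which no two of the $s_j$ are partners. Send $s_1,\dots,s_d$ to a basis of $F_d$, and all other generators to $1$. Each commutator $[x_i,y_i]$ is sent to $1$, so this defines a homomorphism $r$. The map $r_*|_W=(s_1^*,\dots,s_d^*)$ is an isomorphism.

Otherwise $d=2$ and $W^*$ has a basis $x_i^*,y_i^*$ for some $i$. Any other generator $s$ is a partner of neither $x_i$ nor $y_i$. So $s^*$ is a multiple of both $x_i^*$ and $y_i^*$, and thus $s^*=0$. As $g\neq1$, we can pick an index $j\neq i$. With $F_2=\langle u,v\rangle$, set
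\[r(x_i)=r(y_j)=u,\qquad r(y_i)=r(x_j)=v,\]
and send the remaining generators to $1$. This respects the relation because $[v,u]=[u,v]^{-1}$. The map $r_*|_W=(x_i^*+y_j^*,\,y_i^*+x_j^*)=(x_i^*,y_i^*)$ is again an isomorphism.
\end{proof}

\subsection{Free groups and orientable surfaces}\label{orientable}

\begin{proof}[Proof of Theorem~\ref{retract} when $S$ is free or orientable]
Take $\UU\geq\KK$ as in Lemma~\ref{open}, and let $T$ be the preimage of $\UU$ in $S$. Being of finite index in $S$, the group $T$ is free of finite rank or is an orientable surface group of genus at least two. In either case it has a presentation as in Lemma~\ref{fold}.

By (F4) and (F1), $\UU=T_{\hp}$ and $V(\UU)=H_1(T;\F_p)$. Apply Lemma~\ref{fold} to the image $W$ of $V(\KK)$, which has dimension $d$. The resulting map $r\colon T\to F_d$ extends to $\rho\colon\UU\to\FF_d$, and $\rho$ induces a bijection $V(\KK)\to V(\FF_d)$. By Lemma~\ref{iso}, $\rho|_{\KK}$ is an isomorphism.
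\end{proof}

\subsection{Non-orientable surfaces}\label{nonor}
The only new feature is the $2$-torsion in first homology, which no map to a free group can see. We dispose of it by passing to a cover of even degree. The same observation about degrees lies behind Serre's lemma.

\begin{proof}[Proof of Theorem~\ref{retract} when $S$ is non-orientable]
Write $S=\langle c_1,\dots,c_k\mid c_1^2\cdots c_k^2\rangle$ with $k\geq3$. If $p$ is odd, every element of a finite $p$-group $P$ has a unique square root. Hence each choice of images in $P$ for $c_1,\dots,c_{k-1}$ extends to exactly one homomorphism $S\to P$. It follows that $S_{\hp}\cong\FF_{k-1}$, and we are back in the free case.

Now let $p=2$. By (F4), every open subgroup of $S_{\hp}$ is the completion of $\pi_1\Sigma$ for a closed hyperbolic surface $\Sigma$, so it needs $\dim H_1(\Sigma;\F_2)=2-\chi(\Sigma)\geq3$ generators. Therefore $\KK$ has infinite index. Take $\UU_0\geq\KK$ as in Lemma~\ref{open}, and then an open subgroup $\UU$ with $\KK\leq\UU\leq\UU_0$ and $n=|\UU_0:\UU|\geq4$. Note that $n$ is a power of $2$. Let $q\colon\Sigma\to\Sigma_0$ be the corresponding $n$-sheeted covering of surfaces. The composition
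\begin{equation}\label{comp}
V(\KK)\longrightarrow H_1(\Sigma;\F_2)\xrightarrow{\ q_*\ }H_1(\Sigma_0;\F_2)
\end{equation}
is injective. If $\Sigma$ is orientable, the argument of Section~\ref{orientable} applies to $\UU$.

If not, $\chi(\Sigma)=n\chi(\Sigma_0)=-2g$ for an integer $g\geq2$. So $\Sigma$ is the connected sum of a Klein bottle and the orientable surface of genus $g$, and
\[\pi_1\Sigma=\langle x_1,y_1,\dots,x_g,y_g,z,t\mid [x_1,y_1]\cdots[x_g,y_g]\,ztz^{-1}t\rangle.\]
Since $2[t]=0$ in $H_1(\Sigma;\Z)$, the class $[t]$ lies in the image of the Bockstein map $H_2(\Sigma;\F_2)\to H_1(\Sigma;\Z)$. A covering of even degree induces the zero map on $H_2(-;\F_2)$, so $q_*[t]=0$ by naturality.

Consequently, the second map in \eqref{comp} factors through $H_1(T;\F_2)$, where $T=\pi_1\Sigma/\langle\!\langle t\rangle\!\rangle$. In particular, $V(\KK)$ injects into $H_1(T;\F_2)$. The group $T$ is as in Lemma~\ref{fold}, with $m=1$, and we apply that lemma to the image of $V(\KK)$. The resulting map $\pi_1\Sigma\to T\to F_d$ extends to $\rho\colon\UU\to\FF_d$, and $\rho|_{\KK}$ is an isomorphism by Lemma~\ref{iso}.
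\end{proof}

\section{Subgroups of groups in the \texorpdfstring{$p$}{p}-genus}\label{genus}

We now turn from $S$ to $G$. Since $G$ is residually-$p$, we regard it as a subgroup of $G_{\hp}$.

\begin{proof}[Proof of Proposition~\ref{cyclic}]
We may assume that $H\neq1$. Then $\KK$ is isomorphic to a non-trivial closed subgroup of $\Z_p$, so $\KK\cong\Z_p$. The group $U=G\cap\UU$ has finite index in $G$, so it is finitely generated. Its image $\rho(U)\leq\Z_p$ is therefore free abelian of finite rank, and it contains $\rho(H)\neq0$. Composing $\rho|_U$ with a suitable coordinate of $\rho(U)$, we obtain a homomorphism $\phi\colon U\to\Z$ that is non-zero on $H$. By (F4), $\phi$ extends to $\hat\phi\colon\UU\to\Z_p$. A non-zero continuous homomorphism $\Z_p\to\Z_p$ is multiplication by a non-zero $p$-adic integer, so $\hat\phi$ is injective on $\KK$. Thus $\phi$ embeds $H$ in $\Z$.
\end{proof}

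\begin{proof}[Proof of Theorem~\ref{main}]
Identify $G_{\hp}$ with $S_{\hp}$. If $S$ is free then it has finite rank, because $G$ has only finitely many homomorphisms to $\Z/p\Z$. Let $H=\langle a,b\rangle$ be a non-trivial subgroup of $G$, and let $\KK$ be its closure. Then $d=d(\KK)\in\{1,2\}$, and Theorem~\ref{retract} provides $\rho\colon\UU\to\FF_d$.
\begin{itemize}
\item[(a)] If $d=1$, then $H$ is infinite cyclic by Proposition~\ref{cyclic} and the fact that $\KK\cong\Z_p$ is torsion-free.
\item[(b)] If $d=2$, let $\pi\colon\FF_2\to\KK$ be the surjection that sends a basis of $F_2$ to $a,b$. Then $\rho\circ\pi$ is a surjective endomorphism of $\FF_2$, so $\pi$ is injective by (F2). By (F3), $H=\pi(F_2)$ is free of rank two.\qedhere
\end{itemize}
\end{proof}

Proposition~\ref{cyclic} does not require $H$ to be finitely generated. So we also recover the statement on amenable subgroups in \cite[Theorem 4.1]{Mor}.

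\begin{cor}
Let $G$ be as in Theorem~\ref{main}. If $H\leq G$ has no non-abelian free subgroup, for example if $H$ is amenable, then $H$ is cyclic.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, any two elements of $H$ generate a cyclic group. Hence every finite quotient of $H$ is cyclic, and the closure of $H$ is procyclic. If $H\neq 1$, apply Theorem~\ref{retract} and Proposition~\ref{cyclic}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{cyclic} shows where the hypotheses on $G$ enter. Finite generation produces $\phi$, and it cannot be dropped: the abstract group $\Z_p$ is its own pro-$p$ completion and contains $\Z^2$. The fact that $\UU$ is the completion of $U$, and not merely a pro-$p$ group in which $U$ is dense, allows us to extend $\phi$. This is the step that fails for a dense copy of $\Z^2$ in $\Z_p$.
\end{remark}

\end{document}
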